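# A short proof of the Lenzmann–Lewin theorem on Hartree–Fock–Bogoliubov stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenzmann and Lewin proved that, below the Chandrasekhar limit, every minimizing sequence of the gravitational Hartree–Fock–Bogoliubov energy is relatively compact up to translations. We give a short proof of the full theorem that uses no Euler–Lagrange equation, no chemical potential and no decay estimate. The main observation is that every state of finite energy can be cut along suitable spheres of radius $r\to\infty$ at a cost $o(1/r)$, whereas gravity gains $c/r$.

## 1. The theorem

Fix an integer $q\ge1$ and $0<\kappa<4/\pi$. On $L^2(\mathbb R^3;\mathbb C^q)$ let
$$p=-i\nabla,\qquad T=\sqrt{p^2+m^2}-m,\qquad A=(1+p^2)^{1/4}.$$
Let $\mathcal X$ be the space of pairs of operators $\omega=(\gamma,\alpha)$ with $\gamma^*=\gamma$, $\alpha^T=-\alpha$ and finite norm $\|A\gamma A\|_{\mathfrak S_1}+\|A\alpha\|_{\mathfrak S_2}$. A *state* is an $\omega\in\mathcal X$ such that
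$$0\le\Gamma:=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\overline\gamma\end{pmatrix}\le1 .$$
Its density is $\rho(x)=\operatorname{Tr}_{\mathbb C^q}\gamma(x,x)$ and its particle number is $N(\omega)=\operatorname{Tr}\gamma$. With
$$D(f,g)=\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy,\qquad X(B)=\iint\frac{|B(x,y)|^2}{|x-y|}\,dx\,dy,$$
its energy is
$$\mathcal E(\omega)=\operatorname{Tr}T\gamma-\frac\kappa2\big(D(\rho,\rho)-X(\gamma)+X(\alpha)\big).$$
The ground state energy and the Chandrasekhar limit are
$$I(\lambda)=\inf\{\mathcal E(\omega):\omega\text{ a state},\ N(\omega)=\lambda\},\qquad \lambda^{\rm HFB}(\kappa)=\sup\{\lambda:I(\lambda)>-\infty\}.$$

**Theorem** ([LL, Theorem 1]). *Let $m>0$ and $0<\lambda<\lambda^{\rm HFB}(\kappa)$.*

*(i) Every minimizing sequence for $I(\lambda)$ has a subsequence that, after translations, converges in $\mathcal X$ to a minimizer.*

*(ii) $I(\lambda)<I(\lambda')+I(\lambda-\lambda')$ for all $0<\lambda'<\lambda$.*

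### Previous work

The theorem is due to Lenzmann and Lewin [LL], in the framework of [BLS]. Lewin and Paul [LP] state a nonrelativistic version and refer to the same method. Chen, Guo, Nam and Ou Yang settle the endpoint $\lambda=\lambda^{\rm HFB}(\kappa)$ using the theorem as an input [CGNO1]. They also extend it to Yukawa interactions with weak screening [CGNO2], again through the Euler–Lagrange equation and decay of minimizers. I know of no earlier proof that avoids this route.

### What is new

The contribution is the proof. One elementary cutting lemma (Lemma 2), valid for all states and all $m\ge0$, does three of the four main steps.

| Step | In [LL] | Here |
|---|---|---|
| Strict binding | Euler–Lagrange equation, a second-order expansion to bound the chemical potential, and coupled decay estimates for $\gamma$ and $\alpha$ (§5) | The cutting lemma |
| No vanishing | Centre-of-mass reduction, exponential decay of a relativistic Coulomb eigenfunction, and a trial state defined by an operator equation (App. C) | Disjoint copies of one approximate pair |
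| Splitting of sequences | Two concentration functions and resolvent localization (§7, App. A) | The cutting lemma |
| Boundedness of sequences | Continuity of $\lambda^{\rm HFB}(\kappa)$, stated without details (App. B) | Proved, by the cutting lemma |

No result of [LL] is used. Their other theorems, including the decay estimate, are not reproved.

Several ideas are borrowed. The outline is that of concentration-compactness [Li]. From [LL] come the use of the $1/r$ attraction for binding, the splitting $\gamma=(\gamma-\alpha\alpha^*)+\alpha\alpha^*$, and the comparison with the energy of one pair, which goes back to [FLSS]. Integrating over the position of a cut is a classical device, as in De Giorgi's slicing argument. It was used for the liquid drop model in [FKN].

## 2. Preliminaries

Unless stated otherwise, $m\ge0$. The case $m=0$ is needed in Section 6.

### Standard facts

Besides basic functional analysis and the theorems of Young and Rellich, we use the inequalities of Kato [He], Hardy and Sobolev:
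$$|x|^{-1}\le\tfrac\pi2|p|,\qquad |x|^{-2}\le4p^2,\qquad \|f\|_3^2\le C\langle f,|p|f\rangle .$$
We also use the formula [LiLo, Theorem 7.12]
$$\langle f,Tf\rangle=\iint k(x-y)|f(x)-f(y)|^2dx\,dy .$$
Here $k(z)=1/(2\pi^2|z|^4)$ if $m=0$, and $k(z)=m^2\mathrm K_2(m|z|)/(4\pi^2|z|^2)$ if $m>0$, with $\mathrm K_2$ the modified Bessel function. We only need that $0\le k(z)\le C|z|^{-4}$, and that $\int|z|^2k(z)\,dz<\infty$ when $m>0$.

For real Lipschitz functions with $\sum_jF_j^2=1$, expanding the squares gives the localization formula (cf. [LY])
$$\sum_j\langle F_jf,TF_jf\rangle-\langle f,Tf\rangle=\iint k(x-y)\sum_j\big(F_j(x)-F_j(y)\big)^2\operatorname{Re}\big(\overline{f(x)}\cdot f(y)\big)\,dx\,dy. \tag{1}$$

### States

Since $\alpha^T=-\alpha$, the antiunitary map $(f,g)\mapsto(\bar g,\bar f)$ conjugates $\Gamma$ to $1-\Gamma$. So the constraint is just $\Gamma\ge0$, that is,
$$0\le\gamma\le1,\qquad |\langle f,\alpha\bar g\rangle|^2\le\langle f,\gamma f\rangle\big(\|g\|^2-\langle g,\gamma g\rangle\big)\quad\text{for all }f,g. \tag{2}$$
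In particular $\alpha\alpha^*\le\gamma$. Put $S(\omega)=\operatorname{Tr}|p|\gamma$. A family of states is then bounded in $\mathcal X$ if and only if $N+S$ is bounded on it.

Expanding $\gamma$ in eigenfunctions, and applying Kato's inequality to $\alpha(\cdot,y)$, we obtain
$$|\gamma(x,y)|^2\le\rho(x)\rho(y),\quad \|\rho\|_{3/2}\le CS,\quad \big\|\rho*|x|^{-1}\big\|_\infty\le\tfrac\pi2S,\quad X(\alpha)\le\tfrac\pi2S. \tag{3}$$
The interaction energy is $-\frac\kappa2\iint\nu(x,y)|x-y|^{-1}dx\,dy$, with the symmetric *pair density*
$$\nu(x,y)=\rho(x)\rho(y)-|\gamma(x,y)|^2+|\alpha(x,y)|^2\ge0 .$$
Setting $\mathcal G(\omega)=\operatorname{Tr}T\gamma-\frac\kappa2X(\alpha)$, we have
$$\mathcal G(\omega)-\tfrac\kappa2D(\rho,\rho)\le\mathcal E(\omega)\le\mathcal G(\omega). \tag{4}$$

Translations and dilations preserve the set of states. So do the following three operations.

* **Localization.** If $0\le\chi\le1$ is Lipschitz, then $\chi\omega:=(\chi\gamma\chi,\chi\alpha\chi)$ satisfies (2). Its pair density is $\chi(x)^2\chi(y)^2\nu(x,y)$.
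* **Thinning.** If $0\le t\le1$, then $\omega^t:=(t\gamma,\sqrt t\,\alpha)$ satisfies (2), and $\mathcal G(\omega^t)=t\,\mathcal G(\omega)$.
* **Disjoint sums.** Say that $\omega$ *lives in* $\Omega$ if the kernels of $\gamma$ and $\alpha$ vanish outside $\Omega\times\Omega$. A finite sum of states living in disjoint sets is a state, because its $\Gamma$ is a direct sum. Its energy is
$$\mathcal E\Big(\sum_i\omega_i\Big)=\sum_i\mathcal E(\omega_i)-\kappa\sum_{i<j}D(\rho_i,\rho_j). \tag{5}$$

For small $\varepsilon>0$, choose a Lipschitz function $0\le\eta_\varepsilon\le1$ supported in $\{\varepsilon\le|x|\le2/\varepsilon\}$, equal to $1$ on $\{2\varepsilon\le|x|\le1/\varepsilon\}$, with $|\nabla\eta_\varepsilon|\le2/|x|$. Multiplication by $\eta_\varepsilon$ is uniformly bounded and tends strongly to $1$ on $L^2$ and, by Hardy's inequality, on $H^1$. By interpolation the same holds on $H^{1/2}$. Dominated convergence then gives
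$$\mathcal E(\eta_\varepsilon\omega)\to\mathcal E(\omega),\qquad\mathcal G(\eta_\varepsilon\omega)\to\mathcal G(\omega)\qquad(\varepsilon\to0). \tag{6}$$

**Lemma 1.** *If $\omega_1,\dots,\omega_J$ are states with $\sum_iN(\omega_i)\le\lambda$, then $I(\lambda)\le\sum_i\mathcal E(\omega_i)$. In particular, $I$ is nonincreasing and subadditive.*

*Proof.* By (6) we may assume that the states live in bounded sets. Supply the missing particle number by a finite-rank state $(\gamma,0)$ with range in $C_c^\infty$. After a dilation, its energy, which is at most $\operatorname{Tr}|p|\gamma$, is below any given positive number. Translate all the states apart and use (5). ∎

## 3. Cutting and binding

Let $\theta(s)=\frac\pi2\min\{1,\max\{s,0\}\}$ and
$$\chi_r(x)=\cos\theta(|x|-r),\qquad\zeta_r(x)=\sin\theta(|x|-r).$$
The transition layer has width $1$, however large $r$ is. The *cost of cutting $\omega$ at radius $r$* is
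$$c_\omega(r)=\big|\mathcal E(\chi_r\omega)+\mathcal E(\zeta_r\omega)-\mathcal E(\omega)\big| .$$

**Lemma 2 (cutting).** *As $R\to\infty$, the integral $\int_0^Rc_\omega(r)\,dr$ is $O(\log R)$ uniformly on bounded sets of states, and is $o(\log R)$ for each fixed state. Consequently, for any two states,*
$$\liminf_{r\to\infty}\ r\,\big(c_{\omega_1}(r)+c_{\omega_2}(r)\big)=0. \tag{7}$$

*Proof.* Write $d=|x-y|$ and
$$u_r(x,y)=(\chi_r(x)-\chi_r(y))^2+(\zeta_r(x)-\zeta_r(y))^2\le C\min\{d^2,1\}.$$
Applying (1) to the eigenfunctions of $\gamma$ and using Cauchy–Schwarz, we find
$$c_\omega(r)\le C\iint\frac{u_r(x,y)}{d^4}\sqrt{\rho(x)\rho(y)}+\kappa\iint\chi_r(x)^2\zeta_r(y)^2\,\frac{\nu(x,y)}d .$$
For fixed $x,y$, both integrands vanish unless
$$\min\{|x|,|y|\}-1<r<\max\{|x|,|y|\}.$$
This interval has length at most $1+d$. Put $g(z)=\int\sqrt{\rho(x)\rho(x+z)}\,dx\le N(\omega)$. Fubini's theorem gives
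$$\begin{aligned}\int_0^Rc_\omega(r)\,dr&\le C\int\frac{\min\{|z|^2,1\}\min\{1+|z|,R\}}{|z|^4}\,g(z)\,dz+\kappa\iint\Big(1+\frac1d\Big)\nu\\ &\le C\int_{1<|z|<R}\frac{g(z)}{|z|^3}\,dz+C(1+N)(N+S).\end{aligned}$$
In the last step, the regions $|z|\le1$ and $|z|\ge R$ contribute at most $CN$, and we used (3) and $\iint\nu\le N^2+N$.

The remaining integral is at most $4\pi N\log R$. For a fixed state it is $o(\log R)$, because $\sqrt\rho\in L^2$ implies $g(z)\to0$ as $|z|\to\infty$. Finally, if (7) failed, the integral of $c_{\omega_1}+c_{\omega_2}$ would grow at least like a positive multiple of $\log R$. ∎

**Proposition 3 (any two states bind).** *For any nonzero states $\omega_1,\omega_2$,*
$$I\big(N(\omega_1)+N(\omega_2)\big)<\mathcal E(\omega_1)+\mathcal E(\omega_2).$$

*Proof.* Translate $\chi_r\omega_1$ and $\chi_r\omega_2$ so that they live in two disjoint, tangent open balls of radius $r+1$. Points of these balls are at distance at most $4(r+1)$. Apply Lemma 1 to three states: the sum of these two translates, $\zeta_r\omega_1$, and $\zeta_r\omega_2$. By (5),
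$$I\big(N(\omega_1)+N(\omega_2)\big)\le\mathcal E(\omega_1)+\mathcal E(\omega_2)+c_{\omega_1}(r)+c_{\omega_2}(r)-\frac{\kappa N(\chi_r\omega_1)N(\chi_r\omega_2)}{4(r+1)} .$$
Since $N(\chi_r\omega_i)\to N(\omega_i)>0$, the claim follows from (7). ∎

The tails $\zeta_r\omega_i$ are kept in the trial state. This is why their rate of decay is irrelevant.

## 4. No vanishing

**Proposition 4.** *Let $m>0$ and $\lambda>0$. Every minimizing sequence for $I(\lambda)$ satisfies $\liminf_nD(\rho_n,\rho_n)>0$.*

*Proof.* Let $e$ be the infimum of the quadratic form
$$h=T_x-\frac{\kappa}{2|x-y|}$$
over kernels $\psi\in H^{1/2}(\mathbb R^6;\mathbb C^{q\times q})$ with $\psi^T=-\psi$ and $\|\psi\|_2=1$. Kato's inequality gives $e\ge-m$. Dilating a test function and using $T\le p^2/(2m)$ gives $e<0$. Hence every state satisfies
$$\mathcal G(\omega)=\operatorname{Tr}T(\gamma-\alpha\alpha^*)+\langle\alpha,h\alpha\rangle\ge eN(\omega).$$
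By (4), $\frac\kappa2D(\rho_n,\rho_n)\ge e\lambda-\mathcal E(\omega_n)$. It therefore suffices to show that $I(\lambda)<e\lambda$.

*Step 1: one localized pair.* Let $L$ be large, and take a normalized antisymmetric $\psi_0$ with $\langle\psi_0,h\psi_0\rangle\le e+L^{-2}$. Fix a real $\varphi\in C_c^\infty(\mathbb R^3)$ with $\sum_{j\in\mathbb Z^3}\varphi(\cdot-j)^2=1$, and set
$$F_*=\zeta_1\Big(\frac{x-y}L\Big),\qquad F_j=\chi_1\Big(\frac{x-y}L\Big)\varphi\Big(\frac{x+y}L-j\Big).$$
These functions are symmetric in $x,y$, are $C/L$-Lipschitz, have bounded overlap, and their squares sum to $1$. Apply (1) in the variable $x$. Since $\int|z|^2k<\infty$,
$$\sum_F\langle F\psi_0,hF\psi_0\rangle\le e+CL^{-2},\qquad\sum_F\|F\psi_0\|_2^2=1 .$$
Thus some nonzero $F\psi_0$ has Rayleigh quotient at most $e+CL^{-2}$. For large $L$ it is not $F_*\psi_0$, whose quotient is at least $-\kappa/(2L)$.

We obtain a normalized antisymmetric $\psi$, supported in $B\times B$ for a ball $B$ of radius $CL$, with $\langle\psi,h\psi\rangle\le e+CL^{-2}$. By Kato's inequality,
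$$\Big(\frac2\pi-\frac\kappa2\Big)X(\psi)\le\langle\psi,h\psi\rangle+m\le C .$$

*Step 2: many copies.* For $0<s<1$, the pair $\sigma=(s\psi\psi^*,\sqrt{s(1-s)}\,\psi)$ satisfies (2), because $s\psi\psi^*\le s$. It is a state living in $B$, with $N(\sigma)=s$ and
$$\mathcal E(\sigma)\le\mathcal G(\sigma)=s\langle\psi,h\psi\rangle+\tfrac\kappa2s^2X(\psi)\le s\,(e+CL^{-2}+Cs).$$
For a large integer $\ell$, take $s=\lambda\ell^{-3}$ and $L=\ell^{3/2}$. Place $\ell^3$ disjoint translates of $\sigma$ in a cubic array of diameter at most $C\ell L=C\ell^{5/2}$. By (5),
$$I(\lambda)\le e\lambda+C\ell^{-3}-c\,\ell^{-5/2},$$
with $c,C>0$ independent of $\ell$. For large $\ell$ this is less than $e\lambda$. ∎

## 5. Weak limits

Write $\omega_n\rightharpoonup\omega$ if the states $\omega_n$ are bounded in $\mathcal X$ and $\gamma_n\to\gamma$, $\alpha_n\to\alpha$ in the weak operator topology. Every bounded sequence of states has such a subsequence, and the limit is a state by (2).

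In this case $A\gamma_nA\to A\gamma A$ weakly-$*$ in $\mathfrak S_1$, and $A\alpha_n\to A\alpha$ weakly in $\mathfrak S_2$. For a ball $B$ the operator $A^{-1}1_BA^{-1}$ is compact, so
$$\int_B\rho_n\to\int_B\rho . \tag{8}$$

**Lemma 5.** *If $\omega_n\rightharpoonup\omega$ and $N(\omega_n)\to N(\omega)$, then $\mathcal E(\omega)\le\liminf_n\mathcal E(\omega_n)$. If also $m>0$ and $\mathcal E(\omega_n)\to\mathcal E(\omega)$, then $\omega_n\to\omega$ in $\mathcal X$.*

*Proof.* Let $P$ be a finite-rank orthogonal projection and $\delta_n=\operatorname{Tr}(1-P)\gamma_n$. Cauchy–Schwarz, antisymmetry and $\alpha_n\alpha_n^*\le\gamma_n$ give
$$\|\gamma_n-P\gamma_nP\|_{\mathfrak S_1}\le2\sqrt{\delta_n\operatorname{Tr}\gamma_n},\qquad\|\alpha_n-P\alpha_nP^T\|_{\mathfrak S_2}\le2\sqrt{\delta_n}. \tag{9}$$
Now $\delta_n\to\operatorname{Tr}(1-P)\gamma$, which is arbitrarily small for suitable $P$, and the finite-rank parts converge in norm. Hence $\gamma_n\to\gamma$ in $\mathfrak S_1$ and $\alpha_n\to\alpha$ in $\mathfrak S_2$. In particular $\rho_n\to\rho$ in $L^1$, so by (3),
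$$D(\rho_n,\rho_n)-D(\rho,\rho)=D(\rho_n-\rho,\rho_n+\rho)\to0 .$$

With $K=T+m$ and $\tau=\pi\kappa/4<1$, the quantity $\mathcal E+mN+\frac\kappa2D(\rho,\rho)$ equals
$$\operatorname{Tr}K(\gamma-\alpha\alpha^*)+(1-\tau)\operatorname{Tr}K\alpha\alpha^*+\frac\kappa2X(\gamma)+\Big\langle\alpha,\Big(\tau K_x-\frac\kappa{2|x-y|}\Big)\alpha\Big\rangle .$$
The first three terms are lower semicontinuous along our sequence by Fatou's lemma. So is the fourth, since by Kato's inequality it is a nonnegative bounded quadratic form in $A\alpha\in\mathfrak S_2$. This proves the first claim.

If the energies converge, each of the four terms must converge. Hence $\|K^{1/2}\alpha_n\|_{\mathfrak S_2}\to\|K^{1/2}\alpha\|_{\mathfrak S_2}$ and $\operatorname{Tr}K\gamma_n\to\operatorname{Tr}K\gamma$. With weak convergence, the first limit gives $K^{1/2}\alpha_n\to K^{1/2}\alpha$ in $\mathfrak S_2$. The second gives $K^{1/2}\gamma_nK^{1/2}\to K^{1/2}\gamma K^{1/2}$ in $\mathfrak S_1$, by the first inequality of (9) applied to these nonnegative operators. For $m>0$ the operator $AK^{-1/2}$ is bounded, so $\omega_n\to\omega$ in $\mathcal X$. ∎

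**Proposition 6.** *Let $(\omega_n)$ be a bounded minimizing sequence for $I(\lambda)$ with $\liminf_nD(\rho_n,\rho_n)>0$. After translations and passage to a subsequence, $\omega_n\rightharpoonup\omega$, where $a:=N(\omega)\in(0,\lambda]$ and*
$$\mathcal E(\omega)+I(\lambda-a)\le I(\lambda). \tag{10}$$

*Proof.* For $0<\delta<1$, split the kernel $|x-y|^{-1}$ at distances $\delta$ and $1/\delta$. Young's inequality gives
$$D(\rho_n,\rho_n)\le C\delta\|\rho_n\|_{3/2}^2+\delta\lambda^2+\frac\lambda\delta\sup_y\int_{|x-y|<1/\delta}\rho_n(x)\,dx .$$
By (3), for a small fixed $\delta$ the supremum stays away from zero as $n\to\infty$. Translate accordingly and extract a weak limit $\omega$. By (8), $0<a\le\lambda$. If $a=\lambda$, then (10) follows from Lemma 5, so assume $a<\lambda$.

By (8) we can choose $R_n\to\infty$ so slowly that $\int_{|x|<2R_n+1}\rho_n\to a$. Lemma 2 provides $r_n\in[R_n,2R_n]$ with $c_{\omega_n}(r_n)=O(R_n^{-1}\log R_n)$. The states $\omega_n'=\chi_{r_n}\omega_n$ and $\omega_n''=\zeta_{r_n}\omega_n$ are bounded, since the cutoffs are uniformly Lipschitz, and
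$$\mathcal E(\omega_n')+\mathcal E(\omega_n'')\to I(\lambda).$$

Since $\chi_{r_n}\to1$ strongly, $\omega_n'\rightharpoonup\omega$. By (8) and the choice of $R_n$, also $N(\omega_n')\to a$. So Lemma 5 gives $\liminf\mathcal E(\omega_n')\ge\mathcal E(\omega)$.

Finally, $N(\omega_n'')\to\lambda-a>0$. Thinning $\omega_n''$ by factors $t_n\to1$ makes its particle number at most $\lambda-a$ and changes its energy by $o(1)$. So Lemma 1 gives $\liminf\mathcal E(\omega_n'')\ge I(\lambda-a)$. ∎

## 6. No collapse

**Proposition 7.** *If $m>0$ and $0<\lambda<\lambda^{\rm HFB}(\kappa)$, every minimizing sequence for $I(\lambda)$ is bounded in $\mathcal X$.*

*Proof.* Choose $\Lambda>\lambda$ with $I(\Lambda)>-\infty$. A subscript $0$ will denote the quantities for $m=0$. We have $\mathcal E\le\mathcal E_0\le\mathcal E+mN$, so by Lemma 1, $\mathcal E_0$ is bounded below on states with $N\le\Lambda$. Multiplying all lengths by $b>0$ multiplies $\mathcal E_0$ and $S$ by $1/b$. It follows that
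$$\mathcal E_0(\sigma)\ge0\quad\text{for every state $\sigma$ with }N(\sigma)\le\Lambda, \tag{11}$$
and that $I_0=0$ on $[0,\Lambda]$.

Suppose that $S(\omega_n)\to\infty$ along a subsequence. Dilate these states so that $S(\omega_n)=1$. Then $\mathcal E_0(\omega_n)\to0$, and (3) and (4) give
$$\tfrac\kappa2D(\rho_n,\rho_n)\ge\mathcal G_0(\omega_n)-\mathcal E_0(\omega_n)\ge1-\tfrac{\pi\kappa}4-o(1).$$
Proposition 6 with $m=0$ and (11) yield a state $\omega$ with $a=N(\omega)\in(0,\lambda]$ and $\mathcal E_0(\omega)=0$.

We now place a shrunken copy of $\omega$ inside a thinned copy. Fix $t\in(0,1]$ with $(1+t)a\le\Lambda$, and let $c_\omega$ be the cost of cutting for $\mathcal E_0$.

* The inner state is $\chi_r\omega$ with all lengths multiplied by $\varepsilon/(r+1)$. It lives in $\{|x|<\varepsilon\}$. Since $\mathcal E_0(\omega)=0$ and $\mathcal E_0(\zeta_r\omega)\ge0$, its energy is at most $(r+1)c_\omega(r)/\varepsilon$.
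* The outer state is $(\eta_\varepsilon\omega)^t$. It lives in $\{|x|\ge\varepsilon\}$. By (4), its energy is at most $t\,\mathcal G_0(\eta_\varepsilon\omega)$.

Applying (11) and (5) to their sum gives
$$0\le\frac{(r+1)c_\omega(r)}\varepsilon+t\,\mathcal G_0(\eta_\varepsilon\omega)-\kappa tN(\chi_r\omega)\int\frac{\eta_\varepsilon(x)^2\rho(x)}{|x|+\varepsilon}\,dx .$$
By (7) we can let $r\to\infty$ along a sequence on which the first term tends to zero. Then let $\varepsilon\to0$, using (6) and Fatou's lemma. The same argument applies to every translate of $\omega$, so
$$\mathcal G_0(\omega)\ge\kappa a\int\frac{\rho(x)}{|x-y|}\,dx\qquad\text{for all }y\in\mathbb R^3 .$$
Averaging against $\rho(y)\,dy/a$ gives $\mathcal G_0(\omega)\ge\kappa D(\rho,\rho)$. By (4),
$$0=\mathcal E_0(\omega)\ge\tfrac\kappa2D(\rho,\rho)>0,$$
a contradiction. ∎

## 7. Proof of the Theorem

By Propositions 4 and 7, Proposition 6 applies to every minimizing sequence with particle number in $(0,\lambda^{\rm HFB}(\kappa))$.

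**(ii)** Let $\lambda_1=\lambda'$ and $\lambda_2=\lambda-\lambda'$. Proposition 6 gives states $\sigma_i$ with $a_i=N(\sigma_i)\in(0,\lambda_i]$ and $\mathcal E(\sigma_i)+I(\lambda_i-a_i)\le I(\lambda_i)$. By Lemma 1 and Proposition 3,
$$\begin{aligned}I(\lambda)&\le I(a_1+a_2)+I(\lambda_1-a_1)+I(\lambda_2-a_2)\\&<\mathcal E(\sigma_1)+\mathcal E(\sigma_2)+I(\lambda_1-a_1)+I(\lambda_2-a_2)\\&\le I(\lambda_1)+I(\lambda_2).\end{aligned}$$

**(i)** Given a minimizing sequence for $I(\lambda)$, translate it and pass to a subsequence $\omega_n\rightharpoonup\omega$ as in Proposition 6. By (10), $I(a)+I(\lambda-a)\le I(\lambda)$ with $a>0$, so (ii) forces $a=\lambda$. Now (10) says that $\omega$ is a minimizer. Thus $N(\omega_n)=N(\omega)$ and $\mathcal E(\omega_n)\to\mathcal E(\omega)$, and Lemma 5 gives $\omega_n\to\omega$ in $\mathcal X$. ∎

## References

[BLS] V. Bach, E. H. Lieb, J. P. Solovej, *Generalized Hartree–Fock theory and the Hubbard model*, J. Stat. Phys. 76 (1994), 3–89.

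[CGNO1] B. Chen, Y. Guo, P. T. Nam, D. H. Ou Yang, *Mass-critical neutron stars in the Hartree–Fock and Hartree–Fock–Bogoliubov theories*, arXiv:2504.16462.

[CGNO2] B. Chen, Y. Guo, P. T. Nam, D. H. Ou Yang, *Pseudo-relativistic fermionic systems with attractive Yukawa potential*, arXiv:2601.19751.

[FKN] R. L. Frank, R. Killip, P. T. Nam, *Nonexistence of large nuclei in the liquid drop model*, Lett. Math. Phys. 106 (2016), 1033–1036.

[FLSS] R. L. Frank, E. H. Lieb, R. Seiringer, H. Siedentop, *Müller's exchange-correlation energy in density-matrix-functional theory*, Phys. Rev. A 76 (2007), 052517.

[He] I. W. Herbst, *Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$*, Comm. Math. Phys. 53 (1977), 285–294.

[Li] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 1*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 109–145.

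[LiLo] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[LL] E. Lenzmann, M. Lewin, *Minimizers for the Hartree–Fock–Bogoliubov theory of neutron stars and white dwarfs*, Duke Math. J. 152 (2010), 257–315; arXiv:0809.2560.

[LP] M. Lewin, S. Paul, *A numerical perspective on Hartree–Fock–Bogoliubov theory*, arXiv:1206.6081.

[LY] E. H. Lieb, H.-T. Yau, *The stability and instability of relativistic matter*, Comm. Math. Phys. 118 (1988), 177–213.
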